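\documentclass{amsart}
\title{Three Young Symmetrizers and the Tensor Cube of the Staircase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{hyperref}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\begin{abstract}
Fix $n \geq 1$, put $N = \binom{n+1}{2}$, and write $S^{\rho_n}$ for the irreducible complex representation of $S_N$ labelled by the staircase $\rho_n = (n, n-1, \ldots, 1)$. Harman and Ryba showed that no irreducible representation of $S_N$ is missing from the tensor cube of $S^{\rho_n}$. We prove this directly from the definition of a Specht module, by writing down three Young symmetrizers of shape $\rho_n$ whose only common term is the identity.
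\end{abstract}
\maketitle

\section{Introduction}
\noindent
We keep the notation of the abstract. The Saxl conjecture, recorded in \cite{PPV}, is the statement that all irreducible representations of $S_N$ occur in $S^{\rho_n} \otimes S^{\rho_n}$. Ikenmeyer \cite{Ikenmeyer} established the occurrence of $S^\lambda$ when $\lambda$ is comparable to $\rho_n$ in the dominance order, and Luo and Sellke \cite{LS} obtained all irreducibles in the fourth tensor power for large $n$. Harman and Ryba \cite{HR} then obtained them in the cube, for all $n$. Both of their proofs start from Ikenmeyer's theorem. One continues with a formula for internal products of symmetric functions, and the other with projective modules in characteristic $2$ and their lifts to characteristic $0$. The conjecture itself, which implies the result for the cube, was recently proved by OpenAI \cite{OpenAI}; see also Slonim's exposition \cite{Slonim}. That proof strengthens Ikenmeyer's theorem and follows it with an induction that removes one or two rows of the staircase at a time. Our aim is an elementary proof of the Harman--Ryba theorem, in the following form:

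\begin{theorem}\label{thm:main}
For every $n \geq 1$, the regular representation of $S_N$ is a direct summand of $\left(S^{\rho_n}\right)^{\otimes 3}$. In particular, every irreducible representation of $S_N$ occurs in $\left(S^{\rho_n}\right)^{\otimes 3}$.
\end{theorem}

\noindent
A triangle of $N$ points can be read as a staircase tableau from each of its three corners. We multiply the three resulting Young symmetrizers coefficient by coefficient, and find that the product is $1$. No result on Kronecker coefficients is needed, nor are the dominance order, Young's rule, symmetric functions or modular representation theory.

\section*{Acknowledgements}
\noindent
Lemma \ref{lem:triple} below is the \emph{triple product property} that Cohn and Umans found in their work on fast matrix multiplication \cite[proof of Theorem 3.3]{CU}, and the proof we include is a variant of theirs. The three directions of the triangle were brought to the Saxl conjecture by Ikenmeyer \cite[Sections 4 and 5]{Ikenmeyer}, whose argument rests on a closely related uniqueness statement. Equivariant coordinate projections of a tensor product of two polytabloids are used in \cite{OpenAI}. Over $\mathbb{C}$, the refinement to the regular representation could also be deduced by combining the first proof in \cite{HR} with \cite[Lemma 4.1]{Slonim}. What this note contributes is the observation that the triple product property, applied to three Young symmetrizers, gives the whole theorem at once.

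\section{Proof using Young Symmetrizers}
\noindent
Permutations act on the left, and $1$ denotes the identity. For subgroups $P, Q$ of $S_N$ we write $PQ = \{pq : p \in P,\ q \in Q\}$. We begin with the textbook construction of the irreducible representations.

\begin{lemma}[See \cite{James}, Chapter 4]\label{lem:specht}
Fill the Young diagram of a partition $\lambda$ of $N$ with the $N$ points permuted by $S_N$, each used once. Let $P$ be the column group and $Q$ the row group of this tableau $t$. Then the Young symmetrizer
\[
e_{PQ} = \sum_{p \in P,\ q \in Q} \sgn(p)\, pq
\]
generates a left ideal of $\mathbb{C}S_N$ isomorphic to $S^\lambda$.
\end{lemma}

\noindent
This is just the definition of $S^\lambda$ as the module generated by the polytabloid of $t$, with each tabloid $\{gt\}$ written as the coset sum $\sum_{q \in Q} gq$. Every term of $e_{PQ}$ lies in $PQ$, and the coefficient of $1$ equals $1$ because $P \cap Q = \{1\}$.

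\begin{definition}
Regard $S_N$ as the group of permutations of the $N$ points of the triangle
\[
T = \{(x,y,z) \in \mathbb{Z}_{\geq 0}^3 : x+y+z = n-1\}.
\]
Let $A$, $B$, $C$ be the subgroups consisting of the permutations that leave unchanged the first, second, third coordinate of every point, respectively.
\end{definition}

\noindent
Placing $(x,y,z)$ in column $x+1$ and row $y+1$ gives a tableau of shape $\rho_n$ with column group $A$ and row group $B$. Any other pair of coordinates serves equally well. So each of $e_{AB}$, $e_{AC}$, $e_{BC}$ generates a copy of $S^{\rho_n}$ in $\mathbb{C}S_N$.

\begin{example}
Take $n=2$, and number the points $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ as $1,2,3$. The groups $A,B,C$ are generated by $(23)$, $(13)$, $(12)$ respectively, and
\begin{align*}
e_{AB} &= 1 - (23) + (13) - (123),\\
e_{AC} &= 1 - (23) + (12) - (132),\\
e_{BC} &= 1 - (13) + (12) - (123).
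\end{align*}
Only the identity appears in all three lines. We now show that this happens for every $n$.
\end{example}

\begin{lemma}[Cohn--Umans \cite{CU}]\label{lem:triple}
If $a \in A$, $c \in C$ and $ac \in B$, then $a = c = 1$.
\end{lemma}

\begin{proof}
Suppose not. Among the points moved by $a$ or by $c$, choose $v = (x,y,z)$ with $x - z$ as large as possible. The set of such points is stable under $a$ and $c^{-1}$, so maximality gives
\[
av = (x,\ y-i,\ z+i), \qquad c^{-1}v = (x-j,\ y+j,\ z) \qquad \text{with } i, j \geq 0.
\]
Now $ac$ sends $c^{-1}v$ to $av$ and lies in $B$, so $y+j = y-i$. Hence $i=j=0$, and both $a$ and $c$ fix $v$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:intersection}
$AB \cap AC \cap BC = \{1\}$.
\end{corollary}

\begin{proof}
Suppose $ac = a'b = b'c'$ with $a,a' \in A$, $b,b' \in B$ and $c,c' \in C$. Lemma \ref{lem:triple} applied to $(a'^{-1}a)\,c = b$ gives $c=1$, and applied to $a\,(cc'^{-1}) = b'$ it gives $a = 1$.
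\end{proof}

\noindent \emph{Proof of Theorem \ref{thm:main}:}
Let $\pi \colon (\mathbb{C}S_N)^{\otimes 3} \to \mathbb{C}S_N$ be the coefficientwise product,
\[
\pi\Big(\sum_g \alpha_g\, g \otimes \sum_g \beta_g\, g \otimes \sum_g \gamma_g\, g\Big) = \sum_g \alpha_g \beta_g \gamma_g\, g.
\]
It is $S_N$-equivariant, since left multiplication by a group element permutes the coefficients of all three factors in the same way. By Corollary \ref{cor:intersection},
\[
\pi(e_{AB} \otimes e_{AC} \otimes e_{BC}) = 1.
\]
Thus the image under $\pi$ of
\[
\mathbb{C}S_N\, e_{AB} \otimes \mathbb{C}S_N\, e_{AC} \otimes \mathbb{C}S_N\, e_{BC} \;\cong\; \left(S^{\rho_n}\right)^{\otimes 3}
\]
is a left ideal containing $1$, and so is all of $\mathbb{C}S_N$. A surjection onto a free module splits, so the regular representation is a direct summand of $\left(S^{\rho_n}\right)^{\otimes 3}$. The regular representation contains every irreducible. \hfill $\square$

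\medskip

\noindent \textbf{Remark:} The argument never divides, and Lemma \ref{lem:specht} describes the Specht module over any field $k$. So $kS_N$, and with it every indecomposable projective $kS_N$-module, is a direct summand of the tensor cube of the staircase Specht module over $k$. In characteristic $2$, the statement about indecomposable projectives was obtained in \cite{HR} as a by-product of the second proof there.

\end{document}
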